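\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{nicefrac}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcounter{remark}
\newenvironment{remark}[1]{\refstepcounter{remark}\noindent\textbf{Remark~\theremark~(#1).}}{\medskip}

\newcommand{\TEQ}{\mathit{TEQ}}
\newcommand{\MC}{\mathit{MC}}
\newcommand{\ME}{\mathit{ME}}
\newcommand{\BP}{\mathit{BP}}
\newcommand{\BA}{\mathit{BA}}
\newcommand{\types}{\mathcal{T}}

\title{The Tournament Equilibrium Set Can Avoid the Minimal Covering Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The minimal covering set, the minimal extending set, and the tournament equilibrium set are three proposals for choosing among alternatives when majorities cycle. They were long expected to be nested. The conjectures that implied this were refuted by Brandt et al.\ (Soc.\ Choice Welf., 40(3), 739--743, 2013), which left the inclusions themselves undecided. This paper shows that all three inclusions fail. The tournament equilibrium set can even be disjoint from the minimal covering set. The counterexamples are obtained by surrounding a small tournament with classes of alternatives that it cannot tell apart and that leave its maximal lottery unchanged.
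\end{abstract}

\section{Introduction}

When no alternative wins all of its majority comparisons, it is natural to look for a smallest \emph{set} of alternatives that can defend itself. What should count as a successful defense? Do different answers lead to compatible choices? And how do these choices relate to the lottery that majority rule singles out?

Three answers to the first question have been particularly influential. \citet{Dutt88} asks that every outsider be covered by a member of the set and obtains the \emph{minimal covering set} ($\MC$). \citet{Bran11} asks that no outsider become a Banks winner when added to the set and obtains the \emph{minimal extending set} ($\ME$). \citet{Schw90} asks that the best objections to each member, as determined recursively, be members as well and obtains the \emph{tournament equilibrium set} ($\TEQ$). These sets were expected to satisfy
\[
\TEQ\subseteq\ME\subseteq\MC .
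\]
The relationship between $\TEQ$ and $\MC$ was taken up by \citet{Dutt90} and \citet{LLL93b}. Its inclusion in $\MC$ follows from Schwartz's conjecture that minimal retentive sets are unique, and \citet{Bran11} placed $\ME$ between the two under this conjecture. \citet{BCK13} then disproved the conjecture along with its analogue for extending sets. Their tournament consists of two copies of one tournament, each of which defends itself. It shows that uniqueness fails, but it does not say that any of the three inclusions does. Subsequent work found a small counterexample to Schwartz's conjecture \citep{BrSe13} and determined many properties of $\ME$ \citep{BHS17}. To my knowledge, none of the inclusions has been proved or refuted since \citep[see][for an overview of tournament solutions]{BBH16}.

The closest separation I am aware of is due to \citet{BrGr23}, who showed that the Banks set, and hence $\TEQ$ and $\ME$, can be disjoint from the support of the maximal lottery. This support is contained in $\MC$, but may be much smaller. In fact, the Banks set \emph{always} meets $\MC$ (Remark~\ref{rem:best}), so $\TEQ$ cannot be shown to be disjoint from $\MC$ by way of the Banks set.

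\subsection*{Summary of Results}

The three inclusions are refuted in turn. First, $\ME$ is not contained in $\MC$. Every tournament without a Condorcet winner can be enlarged, without changing its maximal lottery, such that a minimal extending set consists entirely of covered newcomers (Theorem~\ref{thm:me}). Second, and this is the main result, there is a tournament in which $\TEQ$ and $\MC$ have no alternative in common (Theorem~\ref{thm:disjoint}). Third, $\TEQ$ is not contained in $\ME$, even when $\ME$, $\MC$, and the support of the maximal lottery all coincide (Theorem~\ref{thm:teqme}). The proofs require no computer search.

\subsection*{Outline of the Construction}

In their characterization of maximal lotteries, \citet{BBS16} manufacture test profiles by blowing up alternatives into components of clones. This enlarges the agenda while keeping track of the lottery. The first ingredient of our construction bears some resemblance to this device. We start from a small \emph{core} whose maximal lottery is known and attach large classes of alternatives that are clones from the viewpoint of the core. The maximal lottery does not notice these classes and serves as a certificate for $\MC$. Their internal comparisons remain at our disposal and are used to steer $\ME$ and $\TEQ$.

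The second ingredient is a tournament whose classes dominate each other's transitive subsets. For two classes, this idea is due to \citet{BCK13}, who, like us, rely on tournaments without large transitive subsets \citep{ErMo64}. Lemma~\ref{lem:rich} provides a version for any number of classes. What is new is the asymmetric coupling of such a tournament with a core that covers it, and the choice of cores that makes the recursion in the definition of $\TEQ$ abandon the core altogether.

\section{Preliminaries}\label{sec:prelims}

A \emph{tournament} is a finite set $A$ of alternatives with an asymmetric relation $\succ$ that compares any two distinct alternatives. Subsets of $A$ are identified with the tournaments they induce. We say that $a$ \emph{dominates} a set $C$ if $a\succ c$ for all $c\in C$, and write $D(C)$ for the set of alternatives that dominate $C$. For $B\subseteq A$, let
\[
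D_B(a)=\{b\in B\colon b\succ a\}\qquad\text{and}\qquad D(a)=D_A(a).
\]
An alternative that dominates all others is a \emph{Condorcet winner}. A \emph{chain} is a possibly empty subset on which $\succ$ is transitive. The \emph{top} of a non-empty chain is its Condorcet winner. A \emph{component} is a set whose members compare in the same way with every alternative outside it.

Let $M(a,b)=1$ if $a\succ b$, $M(a,b)=-1$ if $b\succ a$, and $M(a,a)=0$. A probability distribution $p$ on $A$ is a \emph{maximal lottery} \citep{Fish84} if
\[
\sum_{c\in A}p_c\,M(c,a)\ge 0\quad\text{for all }a\in A. \tag{maximal lottery}
\]
Every tournament has exactly one maximal lottery \citep{LLL93a,FiRy95}. Its support is the \emph{bipartisan set} $\BP(A)$.

\section{Covering, Extending, and Retentive Sets}\label{sec:solutions}

A set $B\subseteq A$ is \emph{covering} if for every $a\in A\setminus B$ there is $b\in B$ such that
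\[
b\succ a\quad\text{and}\quad b\succ c\ \text{ for all $c\in B$ with $a\succ c$.} \tag{covering}
\]
There is a unique inclusion-minimal covering set \citep{Dutt88}, denoted by $\MC(A)$.

The second notion lets the defender depend on the line of attack. A set $B\subseteq A$ is \emph{extending} if for every $a\in A\setminus B$ and every chain $C\subseteq B$ dominated by $a$,
\[
\text{some $b\in B$ dominates $C\cup\{a\}$.} \tag{extending}
\]
Equivalently, $a\notin\BA(B\cup\{a\})$ for all $a\in A\setminus B$, where the \emph{Banks set} $\BA$ consists of the tops of inclusion-maximal chains \citep{Bank85}. Every covering set is extending. $\ME(A)$ is the union of all inclusion-minimal extending sets.

The third notion is recursive. Let $\TEQ(\emptyset)=\emptyset$. A non-empty set $R\subseteq A$ is \emph{retentive} in $A$ if
\[
\TEQ(D_A(r))\subseteq R\quad\text{for all }r\in R, \tag{retentive}
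\]
and $\TEQ(A)$ is the union of all inclusion-minimal retentive sets. For non-empty $A$, the set $\TEQ(A)$ is non-empty and itself retentive. In a 3-cycle, for instance, the only set of any of the three kinds is the whole cycle.

\section{Adding Covered Alternatives}\label{sec:construction}

All counterexamples have the same form. Let $X$ be a tournament, the \emph{core}, and let $\types$ be a non-empty family of subsets of $X$, the \emph{types}. We add a set $Y$ of new alternatives that is partitioned into classes $Y_\tau$, one for each $\tau\in\types$. The type of a new alternative specifies the part of the core it defeats, that is, for $y\in Y_\tau$ and $x\in X$,
\[
y\succ x\quad\text{if and only if}\quad x\in\tau .
\]
Thus each $Y_\tau$ is a component of $X\cup Y_\tau$. The comparisons within $Y$ are chosen such that, for all $\tau\in\types$,
\[
\text{every chain $C\subseteq Y\setminus Y_\tau$ is dominated by some $y\in Y_\tau$.} \tag{richness}
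\]
Lemma~\ref{lem:rich} shows that this is possible. We denote any tournament obtained in this way by $A(X,\types)$.

Two simple conditions on $\types$ pull in opposite directions. If every type is dominated by some alternative of the core, then $X$ is covering and the maximal lottery of $X$ is preserved. If every alternative of the core belongs to some type, then $Y$ is extending. In the absence of a Condorcet winner, singleton types meet both conditions. (All proofs are given in the Appendix.)

\begin{theorem}\label{thm:me}
Every non-empty tournament $X$ without a Condorcet winner is contained in a tournament $A$ with the same maximal lottery such that $\MC(A)\subseteq X$ and some minimal extending set of $A$ is disjoint from $X$. In particular, $\ME(A)\not\subseteq\MC(A)$.
\end{theorem}

\section{Separations for the Tournament Equilibrium Set}\label{sec:teq}

A covering set is always extending and therefore always contains part of $\ME$. Retentiveness offers no such protection. An alternative of the core may have a new alternative among its best objections, and this can displace the entire core.

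\begin{theorem}\label{thm:disjoint}
There is a tournament $A$ such that $\TEQ(A)\cap\MC(A)=\emptyset$.
\end{theorem}

The core arises from a 3-cycle by blowing up one alternative into a component that is again a 3-cycle. Let $Z=\{a_1,a_2,a_3\}$ with $a_1\succ a_2\succ a_3\succ a_1$, where indices are taken modulo~3, and let $X=Z\cup\{x,z\}$ with
\[
z\succ a_i\succ x\succ z\quad\text{for all }i.
\]
The maximal lottery is the composition of two uniform lotteries, $\nicefrac13\,z+\nicefrac13\,x+\nicefrac19\,(a_1+a_2+a_3)$. We use the following five types.
\[
\begin{array}{lll}
\text{type }\tau & \text{dominated by} & X\setminus\tau\\\midrule
\{a_i,x\}\quad(i=1,2,3) & a_{i-1} & \text{a chain}\\
Z & z & \text{a chain}\\
\{z\} & x & Z\cup\{x\}
\end{array}
\tag{Example 1}
\]
The middle column implies that $X$ is covering, and since the maximal lottery has full support on $X$, we get $\MC(A)=X$. The proof that $\TEQ(A)\subseteq Y$ has three steps. We first show that whenever the recursion has reduced the core to a chain, it selects only new alternatives, because richness supplies a dominator of the top of that chain. We then reach the same conclusion for the remainder $Z\cup\{x\}$, whose cycle is broken by the type $Z$. Together, these facts make $Y$ retentive. Finally, we follow the best objections within the core. They lead from $Z$ to $z$, from $z$ to $x$, and from $x$ into $Y$, so no retentive set stays inside $X$.

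In Example~1 the set $Y$ is extending as well, so this example does not settle whether $\TEQ$ is contained in $\ME$. For that purpose, we hide the new alternatives among the dominators of a single alternative of the core.

\begin{theorem}\label{thm:teqme}
There is a tournament $A$ such that $\ME(A)=\MC(A)=\BP(A)$ and $\TEQ(A)\not\subseteq\ME(A)$.
\end{theorem}

Here the core is the Paley tournament on $\mathbb{Z}_7$, in which $u\succ v$ if and only if $v-u\in\{1,2,4\}$, and
\[
\types=\bigl\{\{3,0\},\{5,0\},\{6,0\}\bigr\}. \tag{Example 2}
\]
Among the dominators of $0$, the new alternatives form a retentive set. In the whole tournament they are dominated by $1$, $2$, and $4$, and it turns out that every extending set has to contain the entire core.

\section{Remarks}

We close with some comments on the scope of the results.

\medskip
\begin{remark}{Strength of the separations}\label{rem:best}
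Neither $\ME$ nor $\BA$ can replace $\TEQ$ in Theorem~\ref{thm:disjoint}. For $\ME$, this holds because $\MC$ is extending. For $\BA$, take an inclusion-maximal chain within $\MC$. If an outsider dominated it, so would a member of $\MC$. Hence no alternative dominates this chain, and its top is a Banks winner. Whether $\TEQ$ and $\ME$ can be disjoint is not decided here.
\end{remark}

\begin{remark}{Performance against the maximal lottery}
Apply the construction behind Theorem~\ref{thm:me} to a regular tournament on $n\ge3$ alternatives. The maximal lottery is uniform on the core, and each new alternative defeats just one of its members. There is therefore a minimal extending set all of whose members lose against a draw from the maximal lottery with probability $1-\nicefrac1n$. In Example~1, every member of $\TEQ$ loses with probability at least $\nicefrac59$.
\end{remark}

\begin{remark}{Preference profiles}
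By the construction of \citet{McGa53}, every tournament is the majority relation of a profile in which all majority margins have the same absolute value. For such profiles, the lotteries considered here are exactly those returned by the function that \citet{BBS16} characterize.
\end{remark}

\begin{remark}{Size}
The tournaments provided by Lemma~\ref{lem:rich} are enormous, and no attempt was made to keep them small. The theorems show that the three solutions are not ordered by inclusion in the expected way. They do not suggest that violations are common in practice.
\end{remark}

\newpage
\setcounter{theorem}{0}
\appendix

\section*{APPENDIX}

\section{Preliminaries}

The two lemmas in this section collect standard facts. Proofs are included for completeness. The first one explains how maximal lotteries identify $\MC$.

\begin{lemma}\label{lem:lottery}
If $B$ is a covering set of $A$, then $A$ and $B$ have the same maximal lottery. If, in addition, $\BP(B)=B$, then $\MC(A)=\BP(A)=B$.
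\end{lemma}

\begin{proof}
Let $p$ be the maximal lottery of $B$, extended by zeros. Take $a\in A\setminus B$ and let $b\in B$ be as in the definition of a covering set. For every $c\in B$ we have $M(c,a)\ge M(c,b)$, since either $M(c,a)=1$ or both entries equal $-1$. Hence
\[
\sum_{c\in B}p_cM(c,a)\ge\sum_{c\in B}p_cM(c,b)\ge0 ,
\]
and $p$ is maximal in $A$. By uniqueness, it is the maximal lottery of $A$. As this applies to every covering set, all covering sets contain $\BP(A)$. If $\BP(B)=B$, then $B=\BP(A)$ is itself covering and thus equals $\MC(A)$.
\end{proof}

\begin{lemma}\label{lem:retentive}
Let $B$ be a non-empty tournament.
\begin{enumerate}
\item[(i)] No retentive set of $B$ is dominated by an alternative of $B$.
\item[(ii)] If $w$ is a Condorcet winner of $B$, then $\TEQ(B)=\{w\}$.
\item[(iii)] If $S$ is retentive in $B$, then $\TEQ(B)\cap S\neq\emptyset$. If, in addition, every retentive set of $B$ meets $S$, then $\TEQ(B)\subseteq S$.
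\end{enumerate}
\end{lemma}

\begin{proof}
For \emph{(i)}, take a counterexample with $|B|$ minimal, say $w$ dominates the retentive set $R$. Let $r\in R$. Then $w\in D_B(r)$, and $\TEQ(D_B(r))\subseteq R$ is a retentive set of the smaller tournament $D_B(r)$ that is dominated by $w$. This is a contradiction.

For \emph{(ii)}, note that $\{w\}$ is retentive and that, by \emph{(i)}, every retentive set contains $w$.

For \emph{(iii)}, the first claim holds because $S$ contains a minimal retentive set. For the second, let $R$ be a minimal retentive set. The non-empty intersection $R\cap S$ is retentive by definition, so $R\subseteq S$.
\end{proof}

\section{Adding Covered Alternatives}

We begin by constructing the tournament on $Y$. The classes are built one after another. Earlier classes dominate later ones, except that for each earlier chain there are many later alternatives that dominate precisely this chain. Since chains are short, they cannot eliminate all of these alternatives.

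\begin{lemma}\label{lem:rich}
For every $m\ge1$ there is a tournament $Y$ with a partition into non-empty sets $Y_1,\dots,Y_m$ such that, for every $j$, each chain $C\subseteq Y\setminus Y_j$ is dominated by some $y\in Y_j$.
\end{lemma}

\begin{proof}
For every $n\ge1$ there is a tournament on $n$ alternatives in which all chains have size at most $2\log_2n+1$ \citep{ErMo64}. Indeed, in a uniformly random tournament the expected number of chains of size $t$ is at most $n^t2^{-t(t-1)/2}$, which is less than $1$ if $t>2\log_2n+1$.

Fix an integer $r\ge2$, to be specified below. Suppose that the tournament $Y_{<j}=Y_1\cup\dots\cup Y_{j-1}$ has been defined, where $Y_{<1}=\emptyset$. Let $Y_j$ consist of $r$ new alternatives $(S,1),\dots,(S,r)$ for every chain $S\subseteq Y_{<j}$, including the empty one. The alternative $(S,i)$ dominates the members of $S$ and is dominated by all other members of $Y_{<j}$. Within $Y_j$, choose the comparisons such that all chains have size at most $2\log_2|Y_j|+1$. Let $Y=Y_1\cup\dots\cup Y_m$.

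Let $n_j$ be the number of alternatives in $Y_1\cup\dots\cup Y_j$, let $\ell_j$ be the largest size of a chain in this set, and put $\lambda_j=\log_2(n_j+1)$. We have $n_0=\ell_0=\lambda_0=0$. There are at most $(n_{j-1}+1)^{\ell_{j-1}}$ chains in $Y_{<j}$. Hence $n_j+1\le 2r(n_{j-1}+1)^{\ell_{j-1}+1}$, and we obtain
\[
\lambda_j\le 1+\log_2r+(\ell_{j-1}+1)\lambda_{j-1}
\qquad\text{and}\qquad
\ell_j\le\ell_{j-1}+2\lambda_j+1 .
\]
By induction, $\ell_m$ is bounded by a polynomial in $\log_2r$ that depends only on $m$. We can therefore choose $r$ so large that $r>\ell_m^2$.

Now let $C\subseteq Y\setminus Y_j$ be a chain and $S=C\cap Y_{<j}$. Each of the $r$ alternatives $(S,i)\in Y_j$ dominates $S$. Every $c\in C\setminus S$ lies in a class later than $Y_j$. Its victories in earlier classes form a chain, so $c$ dominates at most $\ell_m$ members of $Y_j$. Since $|C|\le\ell_m$ and $r>\ell_m^2$, some $(S,i)$ is dominated by no member of $C\setminus S$. This alternative dominates $C$.
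\end{proof}

Indexing the classes by types shows that $A(X,\types)$ exists for all $X$ and $\types$. From now on, $A=X\cup Y$ denotes such a tournament. Richness will only be used through part \emph{(ii)} of the next lemma.

\begin{lemma}\label{lem:extension}
Let $A=A(X,\types)$.
\begin{enumerate}
\item[(i)] If every type is dominated by some alternative of $X$, then $X$ is covering.
\item[(ii)] Let $C\subseteq Y$ be a chain and $\tau\in\types$. If some $u\in\tau$ dominates $C$, then some $y\in Y_\tau$ dominates $C\cup\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \emph{(i)}, let $y\in Y_\tau$ and let $b\in X$ dominate $\tau$. Then $b\notin\tau$, so $b\succ y$, and $\tau$ is exactly the set of alternatives in $X$ that $y$ dominates.

For \emph{(ii)}, every member of $Y_\tau$ dominates $u$, so $C\cap Y_\tau=\emptyset$. By richness, some $y\in Y_\tau$ dominates $C$. It dominates $\tau$ by construction.
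\end{proof}

\begin{theorem}
Every non-empty tournament $X$ without a Condorcet winner is contained in a tournament $A$ with the same maximal lottery such that $\MC(A)\subseteq X$ and some minimal extending set of $A$ is disjoint from $X$. In particular, $\ME(A)\not\subseteq\MC(A)$.
\end{theorem}

\begin{proof}
Let $\types=\{\{u\}\colon u\in X\}$ and $A=A(X,\types)$. Since $X$ has no Condorcet winner, every type is dominated in $X$. By Lemma~\ref{lem:extension}(i), $X$ is covering. Hence $\MC(A)\subseteq X$, and the maximal lottery is preserved by Lemma~\ref{lem:lottery}. If $u\in X$ dominates a chain $C\subseteq Y$, then Lemma~\ref{lem:extension}(ii) yields a member of $Y$ that dominates $C\cup\{u\}$. Thus $Y$ is extending and contains a minimal extending set. This set is non-empty, because the empty set is not extending.
\end{proof}

\section{Separations for the Tournament Equilibrium Set}

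\subsection{Transitive Remainders}

The tournaments that occur in the recursion for $\TEQ$ consist of the common dominators of some alternatives. The following lemma applies to every core and handles the case in which the surviving part of the core is a chain. We repeatedly use that if $C\subseteq Y$ is a chain, $P\subseteq X$, and $y\in Y$ belongs to $B=D(C\cup P)$, then $C\cup\{y\}$ is a chain and $D_B(y)=D(C\cup\{y\}\cup P)$.

\begin{lemma}\label{lem:chain}
Let $A=A(X,\types)$, let $C\subseteq Y$ be a chain, $P\subseteq X$, and $B=D(C\cup P)$. Suppose that $B\cap X$ is a chain and that, for every $u\in B\cap X$, some type contains $P\cup\{u\}$. Then $\TEQ(B)\subseteq Y$.
\end{lemma}

\begin{proof}
We argue by induction on $|B|$. There is nothing to show if $B\cap X=\emptyset$, so assume otherwise. Every $u\in B\cap X$ dominates $C$. Applying Lemma~\ref{lem:extension}(ii) to a type that contains $P\cup\{u\}$ gives
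\begin{equation}\label{eq:available}
D_B(u)\cap Y\neq\emptyset\quad\text{for all }u\in B\cap X .
\end{equation}
In particular, $B\cap Y$ is non-empty. For $y\in B\cap Y$, the set $D_B(y)$ is smaller than $B$ and satisfies the assumptions of the lemma with $C\cup\{y\}$ in place of $C$. So $\TEQ(D_B(y))\subseteq B\cap Y$, and $B\cap Y$ is retentive in $B$.

Suppose that a retentive set $R$ of $B$ is contained in $X$. Then $R$ is a chain. Let $u$ be its top. By \eqref{eq:available}, $\TEQ(D_B(u))$ is non-empty. Its members lie in $R$ and dominate $u$, which is impossible. Thus every retentive set of $B$ meets $B\cap Y$, and Lemma~\ref{lem:retentive}(iii) completes the proof.
\end{proof}

\subsection{$\TEQ$ and $\MC$ Can Be Disjoint}

In this section, $A=A(X,\types)$ is the tournament of Example~1. Every alternative of its core belongs to some type. The next lemma deals with the only remainder that is not a chain.

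\begin{lemma}\label{lem:noz}
Let $C\subseteq Y$ be a chain and $B=D(C)$. If $z\notin B$, then $\TEQ(B)\subseteq Y$.
\end{lemma}

\begin{proof}
We again use induction on $|B|$. If $B\cap X$ is a chain, the claim follows from Lemma~\ref{lem:chain} with $P=\emptyset$. Otherwise $Z\subseteq B$, because $Z$ is the only 3-cycle in $X\setminus\{z\}$. Lemma~\ref{lem:extension}(ii), applied to the type $Z$, shows that $B\cap Y\neq\emptyset$. By the induction hypothesis, $\TEQ(D_B(y))\subseteq B\cap Y$ for all $y\in B\cap Y$. Hence $B\cap Y$ is retentive in $B$.

Let $R$ be any retentive set of $B$. We show that $R$ meets $Y$. If $x\in R$, then $D_B(x)$ is a non-empty subset of $Z\cup Y$, so $R$ meets $Z\cup Y$. We may therefore assume that $a_i\in R$ for some $i$. The only core alternative in $D_B(a_i)=D(C\cup\{a_i\})$ is $a_{i-1}$, and the type $Z$ contains both $a_i$ and $a_{i-1}$. By Lemma~\ref{lem:chain} with $P=\{a_i\}$, the non-empty set $\TEQ(D_B(a_i))\subseteq R$ is contained in $Y$. The claim now follows from Lemma~\ref{lem:retentive}(iii).
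\end{proof}

\begin{theorem}
There is a tournament $A$ such that $\TEQ(A)\cap\MC(A)=\emptyset$.
\end{theorem}

\begin{proof}
We show that $\MC(A)=X$ and $\TEQ(A)\subseteq Y$.

Every type is dominated in $X$, as listed in Example~1, so $X$ is covering by Lemma~\ref{lem:extension}(i). The lottery $\nicefrac13\,z+\nicefrac13\,x+\nicefrac19\,(a_1+a_2+a_3)$ has expected margin zero against each alternative of $X$. It is thus the maximal lottery of $X$, and Lemma~\ref{lem:lottery} gives $\MC(A)=\BP(A)=X$.

Next, we verify that $Y$ is retentive. Let $y\in Y_\tau$, so that $D(y)\cap X=X\setminus\tau$. If $\tau=\{z\}$, then $\TEQ(D(y))\subseteq Y$ by Lemma~\ref{lem:noz}. For the other four types, $X\setminus\tau$ is a chain, and the same inclusion follows from Lemma~\ref{lem:chain} with $C=\{y\}$ and $P=\emptyset$.

By Lemma~\ref{lem:retentive}(iii), it remains to show that every retentive set $R$ of $A$ meets $Y$. The dominators of the core alternatives are
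\begin{align*}
D(a_i)&=\{z,a_{i-1}\}\cup Y_Z\cup Y_{\{a_i,x\}},\\
D(z)&=\{x\}\cup Y_{\{z\}},\\
D(x)&=Z\cup Y_{\{a_1,x\}}\cup Y_{\{a_2,x\}}\cup Y_{\{a_3,x\}} .
\end{align*}
The first set has the Condorcet winner $z$, and the second has the Condorcet winner $x$. By Lemma~\ref{lem:retentive}(ii), $a_i\in R$ implies $z\in R$, and $z\in R$ implies $x\in R$. So we may assume that $x\in R$.

Let $B=D(x)$ and $y\in B\cap Y$, say $y\in Y_{\{a_i,x\}}$. Then $D_B(y)=D(\{y,x\})$ meets $X$ in the chain $Z\setminus\{a_i\}$, and each member of this chain forms a type together with $x$. Lemma~\ref{lem:chain} with $C=\{y\}$ and $P=\{x\}$ yields $\TEQ(D_B(y))\subseteq Y$. Hence $B\cap Y$ is retentive in $B$. By Lemma~\ref{lem:retentive}(iii), $\TEQ(B)$ meets $Y$, and so does $R\supseteq\TEQ(B)$.
\end{proof}

\subsection{$\TEQ\not\subseteq\ME$}

In this section, $A=A(X,\types)$ is the tournament of Example~2. Within the core $X=\mathbb{Z}_7$, alternative $0$ dominates the 3-cycle $1\succ2\succ4\succ1$ and is dominated by the 3-cycle $3\succ5\succ6\succ3$. Translations are automorphisms of $X$, so every core alternative dominates a 3-cycle and is dominated by a 3-cycle. Moreover, every $y\in Y$ dominates $0$, and each of $1$, $2$, and $4$ dominates $Y$.

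\begin{lemma}\label{lem:paley}
Every extending set of $A$ contains $X$.
\end{lemma}

\begin{proof}
Let $B$ be extending and $s=|B\cap X|$, and assume for contradiction that $s<7$.

First, no $v\in X\setminus B$ dominates two alternatives $c,c'\in B\cap X$. Otherwise, some $b\in B$ would have to dominate the chain $\{v,c,c'\}$. But a member of $Y$ dominates only two core alternatives, and the three core alternatives dominated by a member of $X$ form a cycle. Since $X$ is regular, exactly half of the $s(7-s)$ comparisons between $X\setminus B$ and $B\cap X$ are won by $X\setminus B$. Hence $s(7-s)/2\le7-s$, that is, $s\le2$.

Second, we claim that $B\cap Y\neq\emptyset$ and that $B\cap X\subseteq\{0,u\}$ for some $u\in\{1,2,4\}$. This is clear if $s=0$, because $B$ is non-empty. Otherwise, let $t$ be the top of the chain $B\cap X$ and let $v\in X$ dominate $t$. Then $v\notin B$, so some $b\in B$ dominates $\{v,t\}$. As $t$ is the top of $B\cap X$, we have $b\in Y$, and the type of $b$ is $\{v,t\}$. In every type, $0$ is the dominated member. Hence $t=0$, which proves the claim.

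Finally, choose $v\in\{1,2,4\}$ with $v\succ u$ and choose $y\in B\cap Y$. Then $v\notin B$ and $v\succ y$, so some $b\in B$ dominates $\{v,y\}$. However, $b\notin Y$ because $v$ dominates $Y$, $b\neq0$ because $y\succ0$, and $b\neq u$ because $v\succ u$. This is a contradiction.
\end{proof}

\begin{theorem}
There is a tournament $A$ such that $\ME(A)=\MC(A)=\BP(A)$ and $\TEQ(A)\not\subseteq\ME(A)$.
\end{theorem}

\begin{proof}
The types $\{3,0\}$, $\{5,0\}$, and $\{6,0\}$ are dominated by $6$, $3$, and $5$, respectively. So $X$ is covering by Lemma~\ref{lem:extension}(i). Since $X$ is regular, its maximal lottery is uniform, and Lemma~\ref{lem:lottery} gives $\MC(A)=\BP(A)=X$. Being covering, $X$ is also extending, and Lemma~\ref{lem:paley} implies that $\ME(A)=X$.

It remains to show that $\TEQ(A)$ meets $Y$. Let $R=\TEQ(A)$, which is retentive. Alternative $1$ dominates $Y$, so $R$ meets $X$ by Lemma~\ref{lem:retentive}(i).

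We claim that $0\in R$. Let $v\in X\setminus\{0\}$ and let $K=D(v)\cap X$, a 3-cycle. The set $D(v)\cap Y$ is empty if $v\in\{1,2,4\}$. Otherwise it equals $Y_{\{v,0\}}$, and $K$ contains neither $v$ nor $0$. In both cases, every member of $K$ dominates $D(v)\cap Y$. By Lemma~\ref{lem:retentive}(i), $\TEQ(D(v))$ meets $K$. Within $D(v)$, the only dominator of a member of $K$ is its predecessor on the cycle. Therefore $K\subseteq\TEQ(D(v))$. Consequently, if $v\in R$, then $R$ contains all dominators of $v$ in $X$, including $v-1$. Starting from any member of $R\cap X$ and repeating this step, we arrive at $0\in R$.

Now let $B=D(0)=\{3,5,6\}\cup Y$. For $y\in Y_{\{v,0\}}$, the set $D_B(y)=D(\{y,0\})$ meets $X$ in the chain $\{3,5,6\}\setminus\{v\}$, and each member of this chain forms a type together with $0$. By Lemma~\ref{lem:chain} with $C=\{y\}$ and $P=\{0\}$, we have $\TEQ(D_B(y))\subseteq Y$. Thus $Y$ is retentive in $B$, and $\TEQ(B)$ meets $Y$ by Lemma~\ref{lem:retentive}(iii). Since $\TEQ(B)\subseteq R$, we conclude that $\TEQ(A)\not\subseteq X=\ME(A)$.
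\end{proof}

\end{document}
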